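\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\erfc}{\operatorname{erfc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ER}{Erd\H{o}s-R\'enyi }

\begin{document}

\title{\bf Spectra of diluted random graphs beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how closely, in total variation, the expansion in $1/c$ approaches the limiting spectral measure of the \ER graph $G(n,c/n)$. The expansion diverges. It is best stopped after about $(\log 4-1)c$ terms, and the error is then equivalent to $C_*(e/4)^c$ for an explicit constant $C_*=0.0605\ldots$ We also find the size of the error at every large order up to $c$, and an equivalent of the coefficients of the series for the edge of the spectrum.
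\end{abstract}

\section{Introduction}

When the mean degree of an \ER graph grows with its size, the eigenvalues of its adjacency matrix follow the semi-circle law. When the mean degree is a constant $c$, they follow a law $\mu^c$ for which no formula is known \cite{KSV,Z,BL}. This law has unbounded support and a dense set of atoms. It has a continuous part exactly when $c>1$ \cite{BSV}, and Bordiga, Cipolloni and Salvi \cite{BCS} recently showed that it then has an absolutely continuous part.

The idea of describing $\mu^c$ by a series in $1/c$ goes back to Rodgers and Bray \cite{RB}. Enriquez and M\'enard \cite{EM} proved a first order expansion of each moment of $\mu^c$, and discovered that the second order calls for a dilation of the support. Hainzl and de Panafieu \cite{HP} reached order five, still for moments, and conjectured that a suitable dilation works at every order. Their numerical experiments led them to compare the expansion with classical divergent series. Corrected semi-circle laws with a shifted edge also appear when the mean degree is a power of $n$ \cite{LS,HLY}. Beyond moments, Arras and Bordenave \cite{AB} compared the resolvent with that of the semi-circle law, and proved that the mass of the absolutely continuous part of $\mu^c$ tends to $1$.

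This paper measures the error of the expansion in total variation, the number of terms being allowed to grow with $c$. We prove that the expansion diverges, find the best place to stop it, and compute an equivalent of the error which remains (Theorem \ref{main}). This error is of order $(e/4)^c$. On the exponential scale, this is the probability that a vertex has degree $2c$, the degree from which it creates an eigenvalue outside the bulk \cite{SC,ADK,TY}.

\bigskip

The proof relies on the resolvent and on its integral equation with Bessel kernel \cite{RB,KSV,BL}. The appendix of \cite{EM} explains that expanding this equation produces divergent integrals. We cut these integrals at a saddle point. The truncated equation has a solution which is analytic in $1/c$, and its dependence on the cutoff gives the large orders of the series. This step is in the spirit of the truncated Laplace transforms and Cauchy-Heine formulas of Gevrey asymptotics \cite{Bal}, and the error function which appears in the end is the one of Berry's smoothing of Stokes jumps \cite{Ber}.

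We then compare the truncated solution with the true resolvent, up to an exponentially small distance from the edge. As in the proofs of local laws \cite{EKYY}, we proceed by continuity in the spectral parameter. We only bound the density from below: conservation of mass takes care of the singular part and of the tails.

\section{Optimal truncation for the \ER random graph}\label{sec:result}

Let $\mu^c$ be the limit as $n\to\infty$ of the empirical spectral measure of $c^{-1/2}X_n$, where $X_n$ is the adjacency matrix of $G(n,c/n)$. It is even, its moments $m_k(\mu^c)$ are polynomials in $1/c$, and $m_2(\mu^c)=1$ (see \cite{EM}). We write $\sigma$ for the semi-circle law on $[-2,2]$, $\Lambda_\alpha\nu$ for the image of a measure $\nu$ by $x\mapsto\alpha x$, and $\|\nu\|=|\nu|(\RR)$. Throughout,
\[
r=\log 2,\qquad \kappa=2r-1=0.3862\ldots,\qquad a=2r+1,\qquad A=e^{r^2}/8,
\]
so that $e^{-\kappa c}=(e/4)^c$.

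\begin{theorem}\label{main}
There are real numbers $\lambda_n$ and signed measures $\sigma_n=q_n\sigma$, with $q_n$ analytic on $[-2,2]$, $\lambda_0=1$ and $q_0=1$, such that the measures
\[
\nu_N^c=\Lambda_{\sum_{n<N}\lambda_nc^{-n}}\Big(\sum_{n<N}c^{-n}\sigma_n\Big)
\]
have the following properties.
\begin{enumerate}
\item[(i)] There are constants $C$ and $N_0$ such that, for $c$ large and $1\le N\le c$,
\[
\|\mu^c-\nu^c_N\|\le C\,\cE_N(c),\qquad\text{where}\quad
\cE_N(c)=\frac{\big(N/(e\kappa c)\big)^N}{1+\sqrt N\,|1-N/(\kappa c)|},
\]
and $\|\mu^c-\nu^c_N\|\ge \cE_N(c)/C$ if in addition $N\ge N_0$.
\item[(ii)] As $c\to\infty$,
\[
\inf_{N\ge1}\|\mu^c-\nu^c_N\|\ \sim\ \|\mu^c-\nu^c_{\lfloor\kappa c\rfloor}\|\ \sim\ C_*\Big(\frac e4\Big)^c,
\qquad
C_*=\frac{e^{r^2}}{4\pi^2\sqrt{a}}\operatorname{artanh}\sqrt{2-\frac1{2r^2}} .
\]
\item[(iii)] As $n\to\infty$, $\displaystyle\ \lambda_n\sim\frac{e^{r^2}}{16\sqrt{2\kappa}}\Big(\frac n{e\kappa}\Big)^n$.
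\end{enumerate}
\end{theorem}

By (iii), the series $2\sum\lambda_nc^{-n}$ for the edge diverges for every $c$. By (ii), the sum $L$ of its first $\lfloor\kappa c\rfloor$ terms nevertheless locates the edge: the mass of $\mu^c$ outside $[-L,L]$ is $O((e/4)^c)$, and so is the mass of its singular part.

The upper bound in (i) contains the expansion of the moments. Used at order $2N$ with the Cauchy-Schwarz inequality, it gives for fixed $k$ and $N$
\begin{equation}\label{mom}
m_k(\mu^c)=m_k(\nu_N^c)+O(c^{-N}).
\end{equation}
These relations, even along a sequence of values of $c$, determine the $\lambda_n$ and $q_n$. Indeed, at the first order where two families differ, the measure $(\lambda_n-\lambda_n')\partial_\alpha\Lambda_\alpha\sigma|_{\alpha=1}+(q_n-q_n')\sigma$ has null moments, whereas $\partial_\alpha\Lambda_\alpha\sigma|_{\alpha=1}$ has an unbounded density. The first terms are thus those of \cite{HP}: $\lambda_1=\frac12$, $\lambda_2=\frac38$, $\lambda_3=\frac{29}{16}$, $q_1=1-x^2$. The case $N=2$ of \eqref{mom} is Theorem 1 of \cite{EM}.

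The rest of the paper proves Theorem \ref{main}. The letters $C$ and $b$ denote positive constants, respectively large and small, which may change from line to line.

\section{Large orders and edge of the spectrum}

\subsection{A truncated system of equations}

Let $U\ge U_0$, where $U_0$ is a large constant, and let $\eps,t$ be complex numbers with $|\eps|\le0.8/U$ and $|t|\le1.1$. For a sequence $M=(M_k)_{k\ge1}$, put
\[
Q_M(u)=\sum_{j\ge2}\eps^{j-1}\frac{(tu)^j}{j!}M_j,\qquad
T_k(M)=\int_0^U\frac{u^{k-1}}{(k-1)!}\,e^{-u+Q_M(u)}du,
\]
and $|M|_\eps=\sum_{j\ge2}|\eps|^{j-1}9^j|M_j|$. Let $\mathcal B$ be the convex set of sequences such that $|M|_\eps<\infty$ and $\sum_{j\ge2}|M_j-1|/j!\le1/20$. For $\eps=1/c$ and $U=\infty$, the system $M=T(M)$ is formally satisfied by normalised moments of the resolvent, as will appear in Section \ref{sec:res}.

\begin{proposition}\label{fix}
The system $M=T(M)$ has a solution $M\in\mathcal B$ which is analytic in $(t,\eps,U)$, is real for real parameters, and satisfies
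\begin{equation}\label{Mk}
M_k=1+\tbinom{k+1}{2}\eps t^2+O(5^kU^{-2}).
\end{equation}
If $\tilde M\in\mathcal B$ and $d=\tilde M-T(\tilde M)$, then $|\tilde M_k-M_k|\le|d_k|+2\cdot8^k|d|_\eps$ and
\begin{equation}\label{resp}
\tilde M_1-M_1=d_1+\sum_{j\ge2}\eps^{j-1}t^jd_j+O(|d|_\eps/U).
\end{equation}
\end{proposition}

\begin{proof}
Let $M\in\mathcal B$, $0\le u\le U$ and $s=|\eps tu|\le0.88$. Then
\[
|Q_M(u)|\le|t|u\Big(\frac{e^s-1-s}s+\frac s{20}\Big)\le\min(0.72\,u,\ Cu^2/U).
\]
Hence $|T_k(M)|\le4^k$ and $T_k(M)=1+O(5^k/U)$, so that $T$ preserves $\mathcal B$. Moreover
\begin{equation}\label{dT}
\partial T_k/\partial M_j=\eps^{j-1}t^j\tbinom{k+j-1}{j}T_{k+j}(M)\qquad(j\ge2),
\end{equation}
which gives $|T_k(M)-T_k(M')|\le8^k|M-M'|_\eps$ and $|T(M)-T(M')|_\eps\le CU^{-1}|M-M'|_\eps$. The iterates of $(1,1,\ldots)$ therefore converge, each coordinate uniformly in the parameters. The same bounds hold for complex $U$ of small argument, so the limit is analytic. It satisfies $Q_M(u)=\eps t^2u^2/2+O((u^2+u^3)U^{-2})$, and expanding $e^{Q_M}$ gives \eqref{Mk}.

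Finally, contraction gives $|\tilde M-M|_\eps\le2|d|_\eps$ and $|\tilde M-M-d|_\eps\le C|d|_\eps/U$. The last two claims follow from \eqref{dT} and from the estimate $T_{j+1}=1+O(5^j/U)$.
\end{proof}

\subsection{The edge and the dilation}

Put $Z(w)=1/w+wM_1(w^2)$, where the argument of $M_1$ is $t$. By \eqref{Mk}, $Z$ has a unique critical point $w_*$ near $1$. It is simple, and
\[
w_*=1-\tfrac52\eps+O(U^{-2}),\qquad \lambda:=Z(w_*)/2=1+\tfrac12\eps+O(U^{-2}).
\]
The function $P(t)=(1+tM_1(t))^2-4\lambda^2t=(1-t)^2+O(1/U)$ has a double zero at $w_*^2$. By the maximum principle it equals $(w_*^2-t)^2(1+O(1/U))$, so it has an analytic square root $1-t+O(1/U)$. The map
\[
w\mapsto\frac{2\lambda w}{wZ(w)+\sqrt{P(w^2)}}=w\,(1+O(1/U))
\]
has an odd analytic inverse $\omega$ on $\{|m|\le1.02\}$, and
\begin{equation}\label{omega}
Z(\omega(m))=\lambda\,(m+1/m),\qquad\omega(1)=w_*,\qquad \omega(m)/m=w_*+O(|m-1|/U).
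\end{equation}
Define
\[
G(m)=\omega(m)M_1(\omega(m)^2)=\lambda(m+1/m)-1/\omega(m),\qquad H=\lambda G .
\]
These functions are odd, analytic, real for real parameters, and equal to $m+O(1/U)$. Since $\omega'(0)=1/\lambda$, we have $H'(0)=M_1(0)=1-e^{-U}$.

For a complex function $f$ on $[0,\pi/2]$, let $[f]$ be the even measure whose restriction to $[0,2]$ is the image of $\pi^{-1}\Re f(\theta)\,d\theta$ by $\theta\mapsto2\cos\theta$. For an odd real series $h=\sum h_jm^j$ with radius of convergence larger than $1$, put
\[
\sigma_h=[(1/m-m)h(m)],\qquad m=e^{-i\theta}.
\]
At $x=2\cos\theta$, this measure has density $-\pi^{-1}\Im h(e^{-i\theta})=\pi^{-1}\sum h_j\sin j\theta$. It therefore has mass $h'(0)$ and is of the form $q\sigma$ with $q$ analytic on $[-2,2]$. The function $h(m)=m$ gives $\sigma$.

\subsection{Removing the cutoff}

Let $\psi(t,v)=(1+t)v+1-e^{tv}$. For small $\theta$ and small complex $y$,
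\begin{equation}\label{taylor}
\psi(e^{-2i\theta},r-iy)=\kappa+2ir\theta-a\theta^2+(y+a\theta)^2+O(|\theta|^3+|y|^3).
\end{equation}
Suppose that $|\eps|=r/U$, $|v|\le2$ and $t=m^2(1+O(\eps))$. With $s=tv$, \eqref{Mk} gives
\begin{equation}\label{phase}
\begin{gathered}
e^{-v/\eps+Q_M(v/\eps)}=B\,e^{-\psi(m^2,v)/\eps},\\
\log B=t^2\Big(\big(\tfrac{s^2}2+s\big)e^s-s\Big)-\frac{\psi(t,v)-\psi(m^2,v)}\eps+O(\eps).
\end{gathered}
\end{equation}
The factor $B$ is bounded. If $t=\omega(m)^2+o(\eps)$ and $(m,v,\eps)\to(1,r,0)$, then $t-m^2\sim-5\eps$ by \eqref{omega}. As $\partial_t\psi(1,r)=-r$, we then have $B\to e^{r^2+r-5r}=A/2$.

We denote $\partial/\partial U$ by a dot, the derivative of $M_1$ being taken at fixed $t$. Applying \eqref{resp} to the solution for a neighbouring value of $U$, we get
\[
\dot M_1(t)=e^{-U+Q_M(U)}\big(1+t(e^{t\eps U}-1)+O(1/U)\big).
\]
From now on, dotted quantities are evaluated at
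\[
\eps=1/X,\qquad U=rx,\qquad\text{where } X=xe^{i\phi},\quad x\ge U_0/r,\quad|\phi|\le\pi .
\]
We obtain
\begin{equation}\label{Mdot}
\dot M_1(\omega(m)^2)=B'\,e^{-X\psi(m^2,re^{-i\phi})},\qquad 2\dot\lambda=w_*\dot M_1(\omega(1)^2),
\end{equation}
where $B'$ is bounded and tends to $A$ as $(m,\phi,x)\to(1,0,\infty)$. For $m=e^{-i\theta}$ and $|\theta|\le\pi/2$,
\begin{equation}\label{decay}
\Re\big(e^{i\phi}\psi(m^2,re^{-i\phi})\big)=\kappa+\sum_{j\ge2}\frac{r^j}{j!}\big(1-\cos(2j\theta+(j-1)\phi)\big)\ge\kappa+b(\theta^2+\phi^2),
\end{equation}
because the angles with $j=2,3$ are the image of $(2\theta,\phi)$ by an automorphism of the torus. On a disc $|m|\le1+b$, the same series shows that the left hand side is at least $0.38$.

Differentiating the first identity of \eqref{omega} in $U$ and in $m$ gives
\[
(m^2-1)\dot G=\dot\lambda(m+1/m)(m^2-1)+\frac{m^2\omega'}{\lambda\omega^2}\big(\dot\lambda(m+1/m)-\omega\dot M_1(\omega^2)\big).
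\]
Hence $|\dot H|\le Ce^{-0.38x}$ on $|m|\le1+b$, by the maximum principle. For $|m|=1$, we also get
\begin{equation}\label{Hdot}
(1/m-m)\dot H+2m^2\dot\lambda=\dot M_1(\omega^2)+O\big(x^{-1}(|\dot\lambda|+|\dot M_1(\omega^2)|)\big).
\end{equation}

Let $f(\eps,U)$ be $\lambda$ or $H(m)$, and let $f_n(U)$ be its Taylor coefficients in $\eps$. Cauchy's formula reads $\dot f_n(rx)=\frac1{2\pi}\int\dot fX^nd\phi$. Thus $f_n(U)$ converges as $U\to\infty$, to
\begin{equation}\label{coef}
f_n=\frac r{2\pi}\iint\dot f\,X^n\,d\phi\,dx+O(C^n).
\end{equation}
This defines $\lambda_n$ and $H_n$, and we put $\sigma_n=\sigma_{H_n}$. We have $\lambda_0=1$, $H_0(m)=m$, and $|H_n|\le Cn!/0.38^n$ on $|m|\le1+b$. Since $0.38e>1$, it follows that on this disc
\begin{equation}\label{small}
\sum_{1\le n\le c}|H_n|\,c^{-n}=O(1/c).
\end{equation}
The remainder $R_Nf=f(1/c,rc)-\sum_{n<N}f_nc^{-n}$ is given by
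\begin{equation}\label{rem}
R_Nf=\frac r{2\pi}\iint\dot f\,\frac{(X/c)^N}{1-X/c}\,d\phi\,dx+O\big((C/c)^N\big).
\end{equation}
To see this, write $f_n(rc)=f_n(U_0)+\int_{U_0}^{rc}\dot f_n$ for $n\ge N$, and $f_n(rc)-f_n=-\int_{rc}^\infty\dot f_n$ for $n<N$. The resulting kernel is $\sum_{n\ge N}(X/c)^n$ for $x<c$ and $-\sum_{n<N}(X/c)^n$ for $x>c$. In the last sum, negative values of $n$ may be included since their integrals in $\phi$ vanish.

\subsection{Growth of the coefficients}

Let $N\to\infty$. We use the variables
\[
x_0=N/\kappa,\qquad X=x_0e^{\xi/\sqrt{x_0}},\quad\xi=\xi_1+i\xi_2,\qquad m=e^{-i\theta},\quad\theta=\vartheta/\sqrt{x_0}\in[0,\pi/2],
\]
and define $\Gamma_N$, null outside their range, by
\[
\dot M_1(\omega(m)^2)X^N\,d\phi\,dx=(x_0/e)^N\,\Omega\;\Gamma_N(\xi,\vartheta)\,d\xi_1d\xi_2,\qquad\Omega=e^{-2ir\vartheta\sqrt{x_0}} .
\]
With $\gamma(\xi)=e^{-\kappa\xi^2/2-2ir\vartheta\xi}$, we have
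\begin{equation}\label{Gamma}
\Gamma_N\to A\,\gamma(\xi)\,e^{a\vartheta^2-(r\xi_2+a\vartheta)^2},\qquad|\Gamma_N|\le Ce^{-b(|\xi|+\vartheta)} .
\end{equation}
The limit comes from \eqref{taylor} and \eqref{Mdot}. For the bound, put $s=\xi_1/\sqrt{x_0}$. By \eqref{decay}, $|\Gamma_N|\le C\exp(s-N(e^s-1-s)-be^s(\xi_2^2+\vartheta^2))$. This is enough when $s\ge-1$. When $s<-1$, use $N(e^s-1-s)\ge b(N+|\xi_1|)$ and $|\xi_2|+\vartheta\le C\sqrt N$.

Integrating first in $\xi_1$, we find
\begin{equation}\label{gauss}
\frac r{2\pi}\iint\Gamma_N\,d\xi_1d\xi_2\to\frac A{\sqrt{2\kappa}}\,e^{-(2r^2/\kappa-a)\vartheta^2}.
\end{equation}
Note that $2r^2/\kappa-a=(1-2r^2)/\kappa>0$. Together with \eqref{Mdot} and \eqref{coef}, the case $\vartheta=0$ proves Theorem \ref{main} (iii).

\section{Resolvent of the Poisson Galton Watson tree}\label{sec:res}

In this section and the next one, $M,\lambda,\omega,G,H$ are taken at $\eps=1/c$, $U=rc$.

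\begin{proposition}\label{true}
As $c\to\infty$, $\|\mu^c-\Lambda_\lambda(\sigma_H+[\cS])\|=o(e^{-\kappa c})$, where
\[
\cS(\theta)=-iAc\,e^{-c(\kappa+2ir\theta-a\theta^2)}\int_0^\infty e^{-c(y+a\theta)^2}dy .
\]
\end{proposition}

We use the following facts from \cite{BL}. The adjacency operator $\mathsf A$ of the Galton Watson tree with offspring law Poisson$(c)$ is almost surely essentially self-adjoint. For $\Im z>0$, the entry $g$ of $(z-c^{-1/2}\mathsf A)^{-1}$ at the root satisfies $\EE g=\int(z-x)^{-1}d\mu^c(x)$ and
\[
g=\frac1W,\qquad W=z-\frac1c\sum_{l=1}^Dg_l .
\]
Here $D$ is Poisson$(c)$, and the $g_l=1/W_l$ are independent copies of $g$, independent of $D$. Note that $\Im g<0<\Im W$. For $s\in-i\RR_+$ and $u\ge0$, put
\[
F(s)=\EE e^{sg},\qquad \chi(u)=\EE e^{iuW}=\exp\big(iuz+c(F(-iu/c)-1)\big).
\]

We work with
\[
z=2\lambda\cos\theta+i\eta,\qquad \theta_0:=e^{-0.13c}\le\theta\le\pi/2,\qquad0<\eta\le1 .
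\]
All estimates are uniform in such $z$. Define $m$ by $z=\lambda(m+1/m)$ and $|m|<1$, and let $\rho=-\Im m$. Solving this quadratic equation gives the usual estimates
\[
|m|\ge b,\qquad\rho\asymp|1-m|\asymp|m-1/m|\asymp\theta+\sqrt\eta .
\]
Finally, let $K=1000$ and $V=c^{0.6}$.

\subsection{Three bounds on the resolvent}

\begin{proposition}\label{boot}
For $c$ large and every $z$ as above,
\begin{equation}\label{hyp}
\PP(|g|>K)\le e^{-c/10},\qquad\EE e^{-c|\Im g|/\rho}\le\tfrac14,\qquad\sup_{y\ge V}|F(-iy)|\le\tfrac14 .
\end{equation}
\end{proposition}

\begin{proof}
We assume \eqref{hyp} at a point $z$ and show that each of the three bounds improves.

\medskip\noindent\emph{Step 1: concentration.}
Put $\hat g=g\mathbf 1_{|g|\le K}$, $\hat m=\EE\hat g$ and $\hat W=z-c^{-1}\sum\hat g_l$. The variable $\hat W$ has mean $z-\hat m$ and fourth central moment $O(c^{-2})$. Outside an event of probability at most $(c+1)e^{-c/10}$, we have $\hat g=1/\hat W$ and $|\hat W|\ge1/K$. Hence $|z-\hat m|\ge1/(2K)$. Expanding $1/\hat W$ gives $\hat m=1/(z-\hat m)+O(1/c)$ and $\EE|\hat g-\hat m|^4=O(c^{-2})$.

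In particular $(\hat m-m)(\hat m-1/m)=O(1/c)$. Since $\Im\hat m\le0$, we have $|\hat m-1/m|\ge\rho$, and thus $|\hat m-m|\le C|\hat m-1/m|$. We conclude that $\hat m=m+O(c^{-1/2})$ and
\begin{equation}\label{conc}
\EE|\hat g-m|^4=O(c^{-2}).
\end{equation}

We record a consequence. By \eqref{conc}, among $O(c)$ copies of $g$, all are within $c^{-1/10}$ of $m$ with probability $1-o(1)$. Graft $j$ independent copies of the tree, and let $g'$ be the new value of $g$. The identity $g'-g=gg'(W-W')$, used once or twice, shows that with probability $1-o(1)$:
\begin{itemize}
\item[(a)] if $j\le\sqrt c$ and the copies are attached to the root, then $g'-g=(m^3+o(1))j/c$;
\item[(b)] if $j\le c$ and each copy is attached to a uniformly chosen child of the root, then no child receives more than $\sqrt c$ copies, and $g'-g=(m^5+o(1))j/c^2$.
\end{itemize}
These operations add $j$ to the number of children, which is Poisson$(c)$, or to the number of grandchildren, which is Poisson$(cD)$ given $D$. Shifting a unimodal law by $j$ changes the probability of any event by at most $j$ times its largest weight. Hence $\sup_E|\PP(g'\in E)-\PP(g\in E)|$ is at most $j/\sqrt{2\pi c}+o(1)$ in case (a), and at most $j/(c\sqrt{2\pi})+o(1)$ in case (b).

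\medskip\noindent\emph{Step 2: large values.}
For $w=m+o(1)$, put $I(w)=r\Re(wz)+1-\EE e^{r\Re(w\hat g)}$. By \eqref{conc},
\begin{equation}\label{I}
I(w)=\psi(\Re m^2,r)+O(|w-m|+|\hat m-m|+1/c).
\end{equation}
The function $\psi(\cdot,r)$ is concave, with values $1/2$ at $-1$ and $\kappa$ at $1$. So $\psi(\Re m^2,r)\ge\kappa+b(1-\Re m^2)$. As $\EE e^{-cr\Re(m\hat W)}=e^{-cI(m)}$, Markov's inequality gives $\PP(|\hat W|\le2/K)\le e^{-0.38c}$. Besides, the probability that five children satisfy $|g_l|>K$ is at most $c^5e^{-c/2}$.

If neither event occurs and $|g|\ge K$, some child has $|g_l|\ge c/(4K)$. Then $\Im W\ge|g_l|^2\Im W_l/c\ge c\Im W_l/(16K^2)$. The function $p(y)=\PP(|g|\ge K,\ \Im W\le y)$ therefore satisfies
\[
p(y)\le2e^{-0.38c}+c\,p(16K^2y/c).
\]
On the other hand, the second bound of \eqref{hyp} gives
\begin{equation}\label{ImW}
\PP(\Im W\le\rho/c^2)\le e\,\EE e^{-c^2\Im W/\rho}\le e^{1-3c/4}.
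\end{equation}
Starting from $y=1$, iterate until $y\le\rho/c^2$. This takes $n=O(c/\log c)$ steps, and $c^n=e^{o(c)}/\rho$. Thus
\begin{equation}\label{tail}
\PP(|g|\ge K)=p(1)\le e^{-0.38c+o(c)}/\rho\le e^{-0.24c}.
\end{equation}

\medskip\noindent\emph{Step 3: an entire approximation of $F$.}
Termwise integration gives
\[
e^{s/W}=1+\int_0^\infty\mathcal K(s,u)e^{iuW}du,\qquad\mathcal K(s,u)=\sum_{k\ge1}\frac{(-is)^ku^{k-1}}{k!\,(k-1)!}.
\]
We have $\mathcal K(-iy,u)=-\sqrt{y/u}\,J_1(2\sqrt{yu})$. The bound $|J_1(\zeta)|\le|\zeta/2|e^{|\Im\zeta|}$ on the Bessel function yields $|\mathcal K(s,u)|\le|s|\exp\big(2\sqrt{u\operatorname{dist}(s,-i\RR_+)}\big)$. Define
\[
\tilde F(s)=1+\int_0^{cV}\mathcal K(s,u)\chi(u)\,du,\qquad\tilde G=\tilde F'(0)=-i\int_0^{cV}\chi(u)\,du .
\]
For every function $f$ with $|f|\le1$,
\[
\Big|\EE\Big[\mathbf 1_{\Im W>\rho/c^2}\int_0^\infty f(u)e^{iuW}du\Big]-\int_0^{cV}f(u)\chi(u)\,du\Big|\le e^{-0.61c}.
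\]
Indeed, the range $u>U_1:=c^4/\rho$ contributes at most $c^2e^{-c^2}/\rho$. Removing the indicator then costs $U_1e^{1-3c/4}$ by \eqref{ImW}, and $|\chi|\le e^{-3c/4}$ on $[cV,U_1]$ by the third bound of \eqref{hyp}. Using \eqref{ImW} again, and the sign of $\Im g$, we obtain
\begin{equation}\label{FF}
|F-\tilde F|\le e^{-0.6c}\ \text{ on }-i[0,c],\qquad-\Im\EE g\ge-\Im\tilde G-e^{-0.6c}.
\end{equation}

Let $\hat F(s)=\EE e^{s\hat g}$. By \eqref{tail}, $|\tilde F-\hat F|\le3e^{-0.24c}$ on $-i[0,c]$. Both functions are at most $e^{o(c)}$ within distance $c^{0.1}$ of this segment. For $s_0\in-i[0,V]$, apply the two constants theorem in the disc of centre $s_0$ and radius $c^{0.1}$, slit along its downward radius. Seen from a point at bounded distance from $s_0$, the slit has harmonic measure $1-o(1)$. Hence
\begin{equation}\label{strip}
|\tilde F-\hat F|\le e^{-0.23c}\quad\text{within any fixed distance of }-i[0,V].
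\end{equation}
In particular $\tilde G=\hat m+O(e^{-0.23c})$. Put
\[
w=1/(z-\tilde G)=m+O(c^{-1/2}),\qquad t=w^2,\qquad\tilde M_k=w^{-k}\tilde F^{(k)}(0).
\]
We have $|\tilde M_k|\le(CcV)^k/k!$, and $\tilde F(s/w)\to e^s$ uniformly on $|s|\le2$. By Cauchy's estimates, $\tilde M\in\mathcal B$.

\medskip\noindent\emph{Step 4: comparison with the truncated system.}
Let $\Psi(v)=zv+1-\tilde F(v)$. By \eqref{FF}, $\chi(u)=e^{-c\Psi(-iu/c)}+O(ce^{-0.6c})$ for $u\le cV$. Up to this error,
\[
\tilde M_k=\frac{(c/w)^k}{(k-1)!}\int_0^{-iV}v^{k-1}e^{-c\Psi(v)}dv .
\]
Replace the path by the broken line $0\to rw\to rw-iV\to-iV$. Since $c\Psi(wu/c)=u-Q_{\tilde M}(u)$, the first segment gives exactly $T_k(\tilde M)$. On the third one, $v=sw-iV$ with $0\le s\le r$. There $\Re(zv)\ge-o(1)$ because $wz=1+m^2+o(1)$, and $\tilde F(v)=e^{sm^2}F(-iV)+o(1)$ by \eqref{conc} and \eqref{strip}. So $\Re\Psi\ge1/2-o(1)$ on this segment. The defect $d=\tilde M-T(\tilde M)$ is therefore
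\begin{equation}\label{defect}
d_k=-\frac{ic}w\int_0^V\frac{(cv/w)^{k-1}}{(k-1)!}e^{-c\Psi(v)}dy+O\Big(\frac{(CcV)^k}{(k-1)!}e^{-0.49c}\Big),\qquad v=rw-iy .
\end{equation}
Put $\zeta=ir\Im(w\hat g)-iy\hat g$, so that $\Re\zeta\le0$. By \eqref{strip},
\begin{equation}\label{Delta}
\begin{gathered}
\Re\Psi(rw-iy)\ge I(w)+\Delta(y)-e^{-0.23c},\\
\Delta(y):=\EE\big[e^{r\Re(w\hat g)}\Re(1-e^\zeta)\big]\ge b\,\EE|1-e^\zeta|^2 .
\end{gathered}
\end{equation}
With \eqref{I}, this gives $|d_k|\le e^{-0.385c}(CcV)^k/(k-1)!$. As $V=o(c)$, we get $|d|_\eps\le e^{-0.384c}$, and Proposition \ref{fix} yields
\begin{equation}\label{crude}
\sum_{k\ge1}|\tilde M_k-M_k(t)|\,3^k/k!\le e^{-0.38c}.
\end{equation}

Write $w=\omega(m')$ and $S=\tilde M_1-M_1(t)$. Since $z=1/w+w\tilde M_1$,
\begin{equation}\label{mm}
\lambda(m'-m)\big(1-1/(mm')\big)=-wS=O(e^{-0.38c}).
\end{equation}
As $\rho\ge be^{-0.13c}$, the point $m'$ is within $Ce^{-c/4}$ of $m$ or of $1/m$. Now $\hat m=G(m')+O(e^{-0.23c})$. Moreover $\Im G(m')=(1+O(1/c))\Im m'$, because $G$ is real and $G'=1+O(1/c)$. Since $\Im\hat m\le0$ and $\Im(1/m)\ge\rho$, the second case is impossible. Setting $Y=-\Im\hat g\in[0,K]$, we have proved
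\begin{equation}\label{w}
m'=m+O(e^{-c/4}),\qquad w=m+O(1/c),\qquad\hat m=m+O(1/c),\qquad\EE Y\sim\rho .
\end{equation}

\medskip\noindent\emph{Step 5: the imaginary part.}
Let $\Sigma=c^{-1}\sum Y_l$. Outside an event of probability at most $ce^{-0.24c}=o(\rho^{3/2})$, we have $Y\le K^2(\eta+\Sigma)$. If $Y'$ is an independent copy of $Y$, the Mecke formula for Poisson sums gives
\[
\EE\Sigma^{3/2}=\EE\big[Y'(\Sigma+Y'/c)^{1/2}\big]\le(\EE Y)^{3/2}+c^{-1/2}\,\EE Y^{3/2}.
\]
As $\eta\le C\rho$, it follows that $\EE Y^{3/2}\le C\rho^{3/2}$. The variables $Y/\rho$ are thus uniformly integrable, and $\Sigma/\rho\to1$ in probability by the law of large numbers. Hence $|\Im g|\ge|g|^2\Sigma\ge b\rho$ with probability $1-o(1)$. The second quantity in \eqref{hyp} is therefore $o(1)$, and so is $F(-iy)$ for $y\ge\rho^{-1}\log c$.

\medskip\noindent\emph{Step 6: the remaining frequencies.}
Let $V\le y\le\rho^{-1}\log c$. This range is empty unless $\rho=o(1)$, so we may assume $m=1+o(1)$.

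If $y\le6c$, use (a) with $j=\lfloor6c/y\rfloor=o(\sqrt c)$. We get $F(-iy)=e^{-iyj/c}F(-iy)+o(1)$ with $3\le yj/c\le6$, so $F(-iy)=o(1)$.

If $6c\le y\le c^{1.9}$, use (b) with $j=\lfloor\pi c^2/y\rfloor\le\pi c/6$. Then $\EE e^{-iyg'}=-F(-iy)+o(1)$, so $|F(-iy)|\le\pi/(6\sqrt{2\pi})+o(1)\le0.22$.

If $y\ge c^{1.9}$, consider $h(s)=e^{-iy/s}s^2(s+i)^{-20}$, which belongs to the Hardy space $H^2$ of the upper half-plane. By the Paley-Wiener theorem, $h(W)=\int_0^\infty f(u)e^{iuW}du$ with $f(u)=\frac1{2\pi}\int_\RR h(s)e^{-ius}ds$. We have $\|f\|_1\le C(\|h\|_2+\|h'\|_2)\le Cy$. Six integrations by parts, based on $e^{-iy/s}=\frac{s^2}{iy}\partial_se^{-iy/s}$, give $|f(u)|\le C((1+u)/y)^6$. Splitting the integral at $cV=c^{1.6}$,
\[
|\EE h(W)|\le\int_0^\infty|f\chi|\le Cc^{1.6}c^{-1.8}+Cye^{-3c/4}=o(1).
\]
Since $W\to1$ in probability, $F(-iy)=o(1)$.

\medskip\noindent\emph{Conclusion.}
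Fix $\theta$. For $\eta=1$, we have $|g|\le1$ and $\rho\ge b$. Step 1, which uses only the first bound of \eqref{hyp}, then implies the other two. The second and third quantities in \eqref{hyp} are continuous in $\eta>0$; for the third one, note that $|F(-iy)|\le\EE e^{-y|\Im g|}\to0$ locally uniformly as $y\to\infty$. Moreover, $\PP(|g|>K)$ is lower semicontinuous and $\PP(|g|\ge K)$ is upper semicontinuous. The set of $\eta\in(0,1]$ where \eqref{hyp} holds is thus closed, and it is open by Steps 2, 5 and 6.
\end{proof}

\subsection{The exponentially small term}

\begin{proof}[Proof of Proposition \ref{true}]
All the estimates of the previous proof now hold unconditionally. Let $f^c$ be the density of the absolutely continuous part of $\mu^c$. By Fatou's theorem on boundary values, we can choose $\eta=\eta(c)\le e^{-c}$ such that
\[
\int_{-3}^3\min\big(1,|f^c(x)+\pi^{-1}\Im\EE g(x+i\eta)|\big)\,dx\le e^{-c}.
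\]
Then $m=e^{-i\theta}+O(e^{-c/2})$. We first show that
\begin{equation}\label{SS}
\int_{\theta_0}^{\pi/2}|S-\cS|\,d\theta=o(e^{-\kappa c}).
\end{equation}
By \eqref{resp} and \eqref{defect}, with $v=rw-iy$,
\[
S=-\frac{ic}w\int_0^V\big(1+t(e^{wv}-1)+O(e^{Cy}/c)\big)e^{-c\Psi(v)}dy+O(e^{-0.48c}).
\]
By \eqref{I}, \eqref{Delta} and \eqref{w}, $|e^{-c\Psi(v)}|\le C\exp(-\kappa c-bc\theta^2-c\Delta(y))$.

Consider first $1\le y\le V$. We have $\Delta(y)\ge b\,\EE(1-e^{-Y})\ge b\theta$. To get a second bound, apply (a) with $j=\lfloor\min(\sqrt c,c/y)\rfloor$. With probability $1-o(1)$, the new value $\zeta'$ satisfies $yj/(4c)\le|\zeta'-\zeta|\le2$, and then one of $|1-e^\zeta|$ and $|1-e^{\zeta'}|$ exceeds $byj/c$. As $1/\sqrt{2\pi}<0.4$, this happens for $\zeta$ with probability at least $1/4$. Thus $c\Delta(y)\ge b\min(y^2,c)\ge by^{5/3}$. After the change of variable $\theta=\theta'/c$, the contribution of this range to \eqref{SS} is at most
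\[
Ce^{-\kappa c}\iint e^{Cy-c\Delta(y)}dy\,d\theta' .
\]
The integrand is dominated by $\exp(Cy-by^{5/3}-b\theta')$. It tends to $0$ almost everywhere, since $\Delta(y)\to2(1-\cos y)$ for fixed $y$ and $\theta'$. This contribution is therefore $o(e^{-\kappa c})$.

Consider now $y\le1$, and let $\zeta_0=ir\Im m^2-iym$. By \eqref{conc} and \eqref{Delta}, $\Delta(y)\ge b|\zeta_0|^2-C/c$. Hence $|e^{-c\Psi(v)}|\le Ce^{-\kappa c-bc(\theta^2+y^2)}$, and the integrand defining $\cS$ satisfies the same bound. For $\theta,y=O(c^{-1/2})$, we combine \eqref{crude}, \eqref{phase} at the point $v/w$, and \eqref{taylor}. This gives
\[
e^{-c\Psi(v)}\sim\tfrac A2\,e^{-c(\kappa+2ir\theta-a\theta^2+(y+a\theta)^2)},\qquad1+t(e^{wv}-1)\to2 .
\]
Dominated convergence in the variables $\sqrt c\,\theta$ and $\sqrt c\,y$ completes the proof of \eqref{SS}.

By \eqref{mm} and \eqref{w},
\[
\tilde G-G(m)=\frac1{\omega(m)}-\frac1{\omega(m')}=\frac S{2i\sin\theta}\,(1+O(1/c)).
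\]
Let $\tilde\mu$ be the even measure with density $-\pi^{-1}\Im\tilde G$ at $\pm2\lambda\cos\theta$ for $\theta_0\le\theta\le\pi/2$, and null elsewhere. The range $\theta<\theta_0$ carries a part $O(\theta_0^3+\theta_0\sqrt c\,e^{-\kappa c})=o(e^{-\kappa c})$ of the norm of $\sigma_H+[\cS]$. Also $\int|\cS|=O(e^{-\kappa c})$. The last display and \eqref{SS} thus give
\[
\|\tilde\mu-\Lambda_\lambda(\sigma_H+[\cS])\|=o(e^{-\kappa c}).
\]
The mass of $\sigma_H$ is $1-2^{-c}$. That of $[\cS]$ is $o(e^{-\kappa c})$, by the Riemann-Lebesgue lemma in the variable $\sqrt c\,\theta$. So $\mu^c-\tilde\mu$ has total mass $o(e^{-\kappa c})$. The density of $\tilde\mu$ is at most $1$, so \eqref{FF} and the choice of $\eta$ show that the negative part of $\mu^c-\tilde\mu$ has mass $O(e^{-0.6c})$. Hence $\|\mu^c-\tilde\mu\|=o(e^{-\kappa c})$.
\end{proof}

\section{Size of the remainder}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
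Take a sequence of pairs $(c,N)$ with $N\le c$ and $N\to\infty$. Put $\cE=\cE_N(c)$ and $\Pi=(N/(e\kappa c))^N$, and define $\beta$ by $c=x_0e^{\beta/\sqrt{x_0}}$. Passing to a subsequence, we assume that $\beta$ converges in $[-\infty,\infty]$. We will show that $\|\mu^c-\nu_N^c\|/\cE$ has a finite positive limit.

Since $\Pi e^{\kappa c}\ge\exp(b(N-\kappa c)^2/c)$, we have $e^{-\kappa c}=O(\cE)$, and $e^{-\kappa c}=o(\cE)$ if $|\beta|\to\infty$. Define
\[
\cR(\theta)=\frac r{2\pi}\iint\dot M_1(\omega(e^{-i\theta})^2)\frac{(X/c)^N}{1-X/c}\,d\phi\,dx=\Pi\,\Omega\,\frac r{2\pi}\iint\frac{\Gamma_N(\xi,\vartheta)}{1-X/c}\,d\xi_1d\xi_2 ,
\]
where the first integrand, including $\omega$, is evaluated at $\eps=1/X$, $U=rx$. We have $|1-x_0/c|\le|1-X/c|+C|X/x_0-1|$ and $|1-X/c|\ge b\min(1,|\xi-\beta|/\sqrt{x_0})$. With \eqref{Gamma}, this gives
\begin{equation}\label{dom}
\Pi\,\frac{|\Gamma_N|}{|1-X/c|}\le C\sqrt N\,\cE\,e^{-b(|\xi|+\vartheta)}\Big(1+\frac1{|\xi-\beta|}\Big).
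\end{equation}
After division by $\sqrt N\cE$, this family is uniformly integrable, which justifies the limits below. By \eqref{rem}, \eqref{Mdot} and \eqref{Hdot}, it also shows that $R_N\lambda=O(\sqrt N\cE)$ and that, uniformly in $m=e^{-i\theta}$,
\[
(1/m-m)R_NH+2m^2R_N\lambda=\cR(\theta)+o(\cE).
\]

By definition, $\nu_N^c=\Lambda_{\lambda-R_N\lambda}\,\sigma_{H-R_NH}$. A direct computation gives $\|\sigma-\Lambda_{1-\delta}\sigma-\delta[2m^2]\|=O(|\delta|^{3/2})$. By \eqref{small}, replacing $\sigma$ by $\sigma_{H-R_NH}$ in this estimate adds $O(|\delta|/c)$. For $\delta=R_N\lambda/\lambda$, both errors are $o(\cE)$, because $N\le c$ and $\cE\le(e\kappa)^{-N}$ with $e\kappa>1$. Hence $\|\Lambda_\lambda(\sigma_H-[\cR])-\nu_N^c\|=o(\cE)$, and Proposition \ref{true} yields
\begin{equation}\label{TV}
\|\mu^c-\nu_N^c\|=\frac2\pi\int_0^{\pi/2}|\Re(\cR+\cS)|\,d\theta+o(\cE).
\end{equation}
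The phase $\Omega$ oscillates faster and faster in $\vartheta$. Therefore, if $f_N\to f$ in $L^1(d\vartheta)$, then $\int|\Re(\Omega f_N)|\to\frac2\pi\int|f|$, as one sees by approximating $f$ by step functions.

\medskip\noindent\emph{The case $|\beta|\to\infty$.}
Here $\cS$ is negligible, $\sqrt N|1-x_0/c|\to\infty$, and $(1-X/c)/(1-x_0/c)\to1$ for fixed $\xi$. By \eqref{gauss} and \eqref{TV},
\[
\frac{\|\mu^c-\nu_N^c\|}{\cE}\to\frac{2\sqrt2A}{\pi^2}\int_0^\infty e^{-(2r^2/\kappa-a)\vartheta^2}d\vartheta\in(0,\infty).
\]

\medskip\noindent\emph{The case of a finite limit, still denoted by $\beta$.}
Now $\sqrt{x_0}\,(1-X/c)\to\beta-\xi$ and $\Pi e^{\kappa c}\to e^{\kappa\beta^2/2}$. The integral of $\gamma(\xi)/(\beta-\xi)$ in $\xi_1$ takes a value $J_+$ for $\xi_2>0$ and a value $J_-$ for $\xi_2<0$, and $J_+-J_-=2\pi i\gamma(\beta)$ by the residue theorem. Put $j(\vartheta)=\int_0^\infty e^{-(rs+a\vartheta)^2}ds$. From \eqref{Gamma} and the definition of $\cS$, we get in $L^1(d\vartheta)$
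\[
\frac{\cR}{\Pi\,\Omega\sqrt{x_0}}\to Ae^{a\vartheta^2}\Big(\frac{J_-}{2\sqrt\pi}+ir\gamma(\beta)j(\vartheta)\Big),\qquad
\frac{\cS}{\Pi\,\Omega\sqrt{x_0}}\to-Ae^{a\vartheta^2}\,ir\gamma(\beta)j(\vartheta).
\]
The terms containing $j(\vartheta)$ cancel in the sum. Writing $1/(\beta-\xi)=-i\int_0^\infty e^{ik(\beta-\xi)}dk$ for $\xi_2<0$, we find
\[
J_-=-i\sqrt{2\pi/\kappa}\int_0^\infty e^{ik\beta-(k+2r\vartheta)^2/(2\kappa)}dk .
\]
Completing the square and using \eqref{TV}, we arrive at
\begin{equation}\label{profile}
e^{\kappa c}\|\mu^c-\nu_N^c\|\to\frac{2A}{\pi^{3/2}}\int_0^\infty e^{a\vartheta^2}\Big|\erfc\Big(\frac{2r\vartheta-i\kappa\beta}{\sqrt{2\kappa}}\Big)\Big|\,d\vartheta\in(0,\infty).
\end{equation}
In this case $e^{\kappa c}\cE$ also has a finite positive limit. This proves (i) for $N\ge N_0$. For $N<N_0$, the upper bound follows from $\|\nu_N^c-\nu_{N_0}^c\|=O(c^{-N})$.

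\medskip\noindent\emph{The best order.}
The limit in \eqref{profile} is smallest for $\beta=0$. Indeed, $\erfc'/\erfc=-1/h$ with $h(\zeta)=\int_0^\infty e^{-s^2-2\zeta s}ds$. For $p\ge0$ and $q>0$ we have $\Im h(p+iq)<0$, since the sine transform of a positive decreasing function is positive. Thus $\partial_q\log|\erfc(p+iq)|=\Im(1/h)>0$, and this modulus is even in $q$. For $p>\sqrt a$, differentiation in $p$ shows that
\[
\int_0^\infty e^{a\vartheta^2}\erfc(p\vartheta)\,d\vartheta=\frac1{\sqrt{\pi a}}\operatorname{artanh}\frac{\sqrt a}p .
\]
With $p^2=2r^2/\kappa$ and $a\kappa=4r^2-1$, the value of \eqref{profile} at $\beta=0$ is $C_*$. It is attained by $N=\lfloor\kappa c\rfloor$.

No other choice of $N$ does better. If $N\le c$, $N\to\infty$ and $|\beta|\to\infty$, the error is of order $\cE\gg e^{-\kappa c}$. If a fixed $N$ gave an error $O(e^{-\kappa c})$ along a sequence of values of $c$, then \eqref{mom} would hold at all orders with $\lambda_n$ and $\sigma_n$ replaced by $0$ for $n\ge N$. This would contradict (iii) and the uniqueness noted in Section \ref{sec:result}. The orders $N>c$ are excluded in the appendix.
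\end{proof}

\section{Appendix: orders larger than $c$}

We show that $\|\mu^c-\nu_N^c\|\ge be^{-c/10}$ for $c$ large and all $N>c$. Let $s_n=m_2(\sigma_n)$. Since $m_2(\mu^c)=1$, \eqref{mom} gives the formal identity $\sum s_n\eps^n=(\sum\lambda_n\eps^n)^{-2}$. Formula \eqref{coef} applies to $f=\lambda^{-2}$, for which $\dot f=(-2+3/X+O(x^{-2}))\dot\lambda$. With (iii), it gives
\[
s_n=-2\lambda_n+3\lambda_{n-1}+O(\lambda_n/n^2)=-2\lambda_n\Big(1-\frac{3\kappa+o(1)}{2n}\Big).
\]
Let $N_1=\lceil c/2\rceil$ and $\ell=\sum_{n<N_1}\lambda_nc^{-n}=1+1/(2c)+O(c^{-2})$. As $\kappa<1/2$, we have $\ell^3s_n\le-2\lambda_n<0$ for $n\ge N_1$. The dilation factor of $\nu_N^c$ is $\ell(1+\delta)$, where
\[
\delta=\ell^{-1}\sum_{N_1\le n<N}\lambda_nc^{-n}\ge b(e\kappa)^{-c}\ge e^{-c/20}.
\]
Put $\tau=m_2(\nu_{N_1}^c)$. Then $m_2(\nu_N^c)\le(1+\delta)^2(\tau-2\delta)$. By (i), $\tau=\int_{-3}^3x^2d\mu^c+O(e^{-0.37c})$, and in particular $\tau\le1+O(e^{-0.37c})$. The function $h(x)=\min(x^2,9(1+\delta)^2)$ equals $x^2$ on the support of $\nu_N^c$, so
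\[
\int h\,d(\mu^c-\nu_N^c)\ge\tau-(1+\delta)^2(\tau-2\delta)-Ce^{-0.37c}\ge3\delta^2-C(1+\delta)^2e^{-0.37c}\ge\delta^2 .
\]
Hence $\|\mu^c-\nu_N^c\|\ge\delta^2/(9(1+\delta)^2)\ge be^{-c/10}$.

\end{document}
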